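# Orthogonal duality and non-equilibrium correlations from one affine-invariant operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floreani, Redig and Sau proved that boundary driven exclusion, inclusion and independent particle systems have orthogonal polynomial dualities. They deduced that centred correlations of order $n$ equal $(\theta_L-\theta_R)^n$ times an explicit function that does not depend on the reservoir parameters. We give a short, self-contained proof of both statements in full generality. The generator acting on product measures and the dual generator acting on monomials are the same differential operator, and this operator commutes with affine changes of variable. Translations give the duality, and dilations give the power of $\theta_L-\theta_R$.

## 1. Previous work and what is new

For the simple exclusion process on a chain, the factorization of stationary correlations was obtained from the matrix ansatz by Derrida, Lebowitz and Speer [2]. The general result is due to Floreani, Redig and Sau [1]. Their Theorem 4.1 is the orthogonal duality. Their Theorem 5.6 is the factorization, at finite times and at stationarity, and their Theorem 5.1 is a special case of it.

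The proof in [1] is the simplest one I know in this generality. It has four parts.

1. The classical duality is taken as a starting point. Its verification is omitted as an adaptation of [3, Theorem 4.1].
2. The commutation of the dual generator with the particle removal operator is imported from [4] and exponentiated.
3. Two lemmas re-expand the site-dependent polynomials in duality functions with an auxiliary parameter, and compute their expectations.
4. The stationary limit is identified using Stirling number estimates and a multidimensional Carleman theorem.

Later arguments cover parts of the result. The Gram–Schmidt argument of [5] gives orthogonal duality for conservative reversible systems. The stirring representation of [6] gives the stationary factorization for exclusion with one particle per site. The algebraic approach to duality is also the subject of the recent monograph [7], which I have not been able to consult.

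**What is new** is the proof. One elementary lemma replaces parts 1–3, including the two imported results. Its only real computation is the probability flux across one edge, and the same computation covers all three models, in the bulk and at the boundary. A tightness argument replaces part 4. No duality, commutation relation or property of orthogonal polynomials is assumed. As a by-product, the factorization holds for any number of distinct reservoir parameters, whereas [1, Remark 2.2] allows two.

The ingredients have precedents. Letting the dynamics act on the parameters of product measures is the idea of hidden parameter models [8, 9]; see also [10]. Our operator need not be a Markov generator, so we exponentiate it only on polynomials. Differential operator forms of duality appear in [11], and the underlying symmetry goes back to [12]. Computing the adjoint generator on a product measure is familiar from the relative entropy method, as in [13].

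## 2. Setting and theorem

**The processes.** Let $W=V\sqcup B$ be a finite set of bulk sites $V$ and reservoirs $B$. Fix:

- $\sigma\in\{-1,0,1\}$, for exclusion, independent walkers and inclusion respectively;
- conductances $\omega_{xy}=\omega_{yx}\ge0$, which vanish if $x=y$ or if $x,y\in B$;
- weights $\alpha_x>0$ for $x\in W$, which are integers on $V$ if $\sigma=-1$.

Put $\Theta=[0,1]$ if $\sigma=-1$, and $\Theta=[0,\infty)$ otherwise. Each reservoir $r$ has a parameter $\theta_r\in\Theta$.

The state space $\mathcal X$ is $\mathbb N_0^V$, restricted to $\eta_x\le\alpha_x$ if $\sigma=-1$. We freeze the reservoir coordinates at $\eta_r:=\alpha_r\theta_r$. Let $\eta^{xy}$ result from moving a particle from $x$ to $y$, with frozen coordinates unchanged. The process $\eta_t$ has generator
$$
\mathcal Lf(\eta)=\sum_{x,y\in W}\omega_{xy}\,\eta_x(\alpha_y+\sigma\eta_y)\,[f(\eta^{xy})-f(\eta)].
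$$
The absorbing process $\xi_t$ lives on $\widehat{\mathcal X}=\mathcal X\times\mathbb N_0^B$ and has generator
$$
\widehat{\mathcal L}g(\xi)=\sum_{x\in V,\;y\in W}\omega_{xy}\,\xi_x(\alpha_y+\sigma\mathbf 1_{\{y\in V\}}\xi_y)\,[g(\xi-\delta_x+\delta_y)-g(\xi)].
$$
It conserves $|\xi|=\sum_{x\in W}\xi_x$, so it is a finite chain once its initial state is given. We write $\widehat{\mathbb P},\widehat{\mathbb E}$ for its law and expectation.

We use multi-index notation over $W$: $u^\xi=\prod_xu_x^{\xi_x}$ and $\binom\xi\zeta=\prod_x\binom{\xi_x}{\zeta_x}$, with $0^0=1$. A real number $c$ also denotes the constant vector in $\mathbb R^W$.

**Product measures.** Extend the reservoir parameters to a profile $\theta\in\Theta^W$. Put $w_x(k)=\prod_{j=0}^{k-1}(\alpha_x+\sigma j)$, and let $\mu_\theta=\bigotimes_{x\in V}\nu_x$, where
$$
\nu_x(n)=\frac{w_x(n)}{n!}\Big(\frac{\theta_x}{1+\sigma\theta_x}\Big)^n(1+\sigma\theta_x)^{-\alpha_x/\sigma}. \tag{1}
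$$
The last factor means $e^{-\alpha_x\theta_x}$ if $\sigma=0$. The case $\sigma=-1$, $\theta_x=1$ is defined by continuity. These are the binomial, Poisson and negative binomial laws with mean $\alpha_x\theta_x$. Under $\nu_x$, the falling factorial $n^{\underline k}=n(n-1)\cdots(n-k+1)$ has mean $w_x(k)\theta_x^k$.

**The polynomials.** For $\xi\in\widehat{\mathcal X}$ and $a\in\mathbb R^W$, set
$$
D_0(\xi,\eta)=\prod_{x\in V}\frac{\eta_x^{\underline{\xi_x}}}{w_x(\xi_x)}\prod_{r\in B}\theta_r^{\xi_r},
\qquad
D_a(\xi,\eta)=\sum_{\zeta\le\xi}\binom\xi\zeta(-a)^{\xi-\zeta}D_0(\zeta,\eta). \tag{2}
$$
These are the functions of [1]. Indeed, $D_a$ is a product over sites. Its factor at $r\in B$ is $(\theta_r-a_r)^{\xi_r}$. Its factor at $x\in V$ is, term by term, the Krawtchouk or Meixner polynomial
$$(-a_x)^{\xi_x}\,{}_2F_1(-\xi_x,-\eta_x;\sigma\alpha_x;-\sigma/a_x)$$
if $\sigma=\mp1$, and the Charlier polynomial $(-a_x)^{\xi_x}\,{}_2F_0(-\xi_x,-\eta_x;\,;-1/(\alpha_xa_x))$ if $\sigma=0$.

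The factorial moments and the binomial theorem give
$$
\mu_\theta\big(D_a(\xi,\cdot)\big)=(\theta-a)^\xi. \tag{3}
$$

**Theorem.** *Let $\xi\in\widehat{\mathcal X}$ and $t\ge0$.*

**(i) Duality.** *For every constant $c\in\mathbb R$ and every $\eta\in\mathcal X$,*
$$
\mathcal LD_c(\xi,\cdot)(\eta)=\widehat{\mathcal L}D_c(\cdot,\eta)(\xi),
\qquad
\mathbb E_\eta D_c(\xi,\eta_t)=\widehat{\mathbb E}_\xi D_c(\xi_t,\eta).
$$

**(ii) Factorization.** *Let $\theta=c+\lambda\beta\in\Theta^W$ and $a=c+\lambda\beta'$, where $c,\lambda\in\mathbb R$ and $\beta,\beta'\in\mathbb R^W$. Then*
$$
\mathbb E_{\mu_\theta}D_a(\xi,\eta_t)=\lambda^{|\xi|}\,\psi_t(\xi),
\qquad
\psi_t(\xi):=\sum_{\zeta\le\xi}\binom\xi\zeta(-\beta')^{\xi-\zeta}\,\widehat{\mathbb E}_\zeta\big[\beta^{\zeta_t}\big].
$$

**(iii) Stationary state.** *Suppose that the bulk is connected and is joined to at least one reservoir, by edges of positive conductance. Then all dual particles are eventually absorbed, and $\eta_t$ has a unique stationary law $\pi$. In the notation of* (ii),
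$$
\pi\big(D_a(\xi,\cdot)\big)=\lambda^{|\xi|}\,\psi_\infty(\xi).
$$

To recover [1], take $V=\{1,\dots,N\}$ and $B=\{L,R\}$, with $L$ joined to $1$ and $R$ joined to $N$. Part (i) is [1, Theorem 4.1], and its case $c=0$ is the classical duality. In (ii) and (iii), choose
$$
c=\theta_R,\qquad\lambda=\theta_L-\theta_R,\qquad\beta_L=\beta'_L=1,\qquad\beta_R=\beta'_R=0. \tag{4}
$$
Then $\beta^\zeta=\mathbf 1_{\{\zeta_R=0\}}\prod_{x\in V}\beta_x^{\zeta_x}$, and $\widehat{\mathbb E}_\zeta[\beta^{\zeta_\infty}]$ is the probability that all particles are absorbed at $L$. Thus (ii) and (iii) are exactly the two assertions of [1, Theorem 5.6], including the explicit formulas.

## 3. Proof

### The operator

Write $\partial_x=\partial/\partial\theta_x$ for $x\in V$, and put $\partial_r=0$ for $r\in B$. Define
$$
\boxed{\;A=\sum_{x,y\in W}\omega_{xy}\,(\theta_y-\theta_x)\,(\alpha_y+\sigma\theta_y\partial_y)\,\partial_x.\;}
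$$
We will use the following cancellation twice. For any commuting quantities $u_x$,
$$
\sum_{x,y\in W}\omega_{xy}(\theta_y-\theta_x)\,u_xu_y=0, \tag{5}
$$
because exchanging $x$ and $y$ reverses the sign.

**Lemma.**

**(a)** *For $\xi\in\widehat{\mathcal X}$ we have $A\theta^\xi=\widehat{\mathcal L}\theta^\xi$, where $\widehat{\mathcal L}$ acts on the exponent.*

**(b)** *On polynomials, $A$ commutes with every substitution $SP(\theta)=P(c+\lambda\theta)$, where $c,\lambda\in\mathbb R$.*

**(c)** *If $f:\mathcal X\to\mathbb R$ has polynomial growth, and $\theta_x$ is in the interior of $\Theta$ for all $x\in V$, then $\mu_\theta(\mathcal Lf)=A\,\mu_\theta(f)$.*

*Proof.* (a) For $x\in V$ and $y\ne x$,
$$
(\alpha_y+\sigma\theta_y\partial_y)\partial_x\theta^\xi=\xi_x(\alpha_y+\sigma\mathbf 1_{\{y\in V\}}\xi_y)\,\theta^{\xi-\delta_x}.
$$
Multiply by $\omega_{xy}(\theta_y-\theta_x)$ and sum.

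(b) The operator $A$ preserves the space of homogeneous polynomials of each degree, so it commutes with dilations. Replacing $\theta$ by $\theta+c$ in its coefficients adds $\sigma c\sum_{x,y}\omega_{xy}(\theta_y-\theta_x)\partial_x\partial_y$, which is zero by (5). So it commutes with translations.

(c) For $x\in V$ put
$$
p_x=\frac{\eta_x}{\theta_x},\qquad q_x=\frac{\alpha_x+\sigma\eta_x}{1+\sigma\theta_x},\qquad s_x=p_x-q_x.
$$
At a reservoir put $p_r=q_r=\alpha_r$ and $s_r=0$, in agreement with $\eta_r=\alpha_r\theta_r$. Formula (1) and these definitions give, for every $x\in W$,
$$
\partial_x\mu_\theta(\eta)=s_x\,\mu_\theta(\eta),\qquad q_x=\alpha_x+\sigma\theta_xs_x. \tag{6}
$$
For $x\in V$, formula (1) also gives $(p_x\nu_x)(n+1)=(q_x\nu_x)(n)$.

Under $\mu_\theta$, the jump $x\to y$ from $\eta$ has probability flux (mass times rate)
$$
\omega_{xy}\,\theta_x(1+\sigma\theta_y)\;p_xq_y\,\mu_\theta(\eta).
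$$
The reverse jump $y\to x$ from $\eta^{xy}$ has flux
$$
\omega_{xy}\,\theta_y(1+\sigma\theta_x)\;(p_yq_x\mu_\theta)(\eta^{xy})
=\omega_{xy}\,\theta_y(1+\sigma\theta_x)\;p_xq_y\,\mu_\theta(\eta).
$$
Here we used the shift identity at each bulk endpoint, and $p_r=q_r$ at a reservoir. If $\eta^{xy}\notin\mathcal X$, neither jump exists, and correspondingly $p_xq_y=0$.

Subtracting and summing, the net flux into $\eta$ is
$$
\begin{aligned}
\sum_{x,y}\omega_{xy}(\theta_y-\theta_x)\,p_xq_y\,\mu_\theta(\eta)
&=\sum_{x,y}\omega_{xy}(\theta_y-\theta_x)\,s_xq_y\,\mu_\theta(\eta)\\
&=\sum_{x,y}\omega_{xy}(\theta_y-\theta_x)(\alpha_y+\sigma\theta_ys_y)\,s_x\,\mu_\theta(\eta)\\
&=A\mu_\theta(\eta).
\end{aligned}
$$
The first equality is (5) with $u=q$. The other two follow from (6), since $\partial_ys_x=0$ for $y\ne x$.

Now multiply by $f(\eta)$ and sum over $\eta$. Rearrangement and termwise differentiation are allowed because $\mu_\theta$ has exponential tails, locally uniformly in $\theta$. ∎

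### Proof of (i)

Translating (a) by means of (b) gives $A(\theta-c)^\xi=\widehat{\mathcal L}(\theta-c)^\xi$. Hence, by (c) and (3),
$$
\mu_\theta(\mathcal LD_c)=A(\theta-c)^\xi=\widehat{\mathcal L}(\theta-c)^\xi=\mu_\theta(\widehat{\mathcal L}D_c).
$$
Fix $\xi$ and the reservoir parameters, and let $f=(\mathcal LD_c-\widehat{\mathcal L}D_c)(\xi,\cdot)$. Vary the bulk parameters and put $z_x=\theta_x/(1+\sigma\theta_x)$. By (1), the power series
$$
\sum_{\eta\in\mathcal X}f(\eta)\prod_{x\in V}\frac{w_x(\eta_x)}{\eta_x!}\,z_x^{\eta_x}
$$
converges absolutely to zero on $(0,1)^V$. Its coefficients therefore vanish, so $f=0$. This is the generator identity.

Particles enter the bulk at rate at most $C(1+\sum_{x\in V}\eta_x)$. Their number is thus dominated by a linear birth process, which has finite moments of all orders at every time. So the process does not explode, and Dynkin's formula applies to functions of polynomial growth.

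Consequently $u_t(\xi)=\mathbb E_\eta D_c(\xi,\eta_t)$ solves $\dot u_t=\widehat{\mathcal L}u_t$. For fixed $|\xi|$ this is a finite linear system, and its unique solution is $\widehat{\mathbb E}_\xi D_c(\xi_t,\eta)$. ∎

### Proof of (ii)

The operator $e^{tA}$ is defined on the polynomials of each degree as a matrix exponential. By (i) with $c=0$, then (3), then (a),
$$
\mathbb E_{\mu_\theta}D_0(\zeta,\eta_t)=\widehat{\mathbb E}_\zeta\big[\theta^{\zeta_t}\big]=e^{tA}\theta^\zeta. \tag{7}
$$
Let $P_a(u)=(u-a)^\xi$. By (2) and linearity, $\mathbb E_{\mu_\theta}D_a(\xi,\eta_t)=(e^{tA}P_a)(\theta)$.

For $a=c+\lambda\beta'$ we have $SP_a=\lambda^{|\xi|}P_{\beta'}$. So (b) gives
$$
(e^{tA}P_a)(c+\lambda\beta)=(e^{tA}SP_a)(\beta)=\lambda^{|\xi|}(e^{tA}P_{\beta'})(\beta)=\lambda^{|\xi|}\psi_t(\xi).
$$
In the last step we expanded $P_{\beta'}$ into monomials and used the second equality of (7), which is an identity of polynomials on $\mathbb R^W$. ∎

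### Proof of (iii)

We use the standard convergence theorem for irreducible non-explosive Markov chains on a countable set [14, §§3.5–3.6]. It says that either all transition probabilities tend to zero, or there is a unique stationary law and the law at time $t$ converges to it.

In the dual process, a bulk particle closest to $B$ can always step closer or be absorbed. Since the chain is finite, all particles are absorbed almost surely. By (i), for every $\eta$ and $\zeta$,
$$
\mathbb E_\eta D_0(\zeta,\eta_t)\longrightarrow\widehat{\mathbb E}_\zeta\big[\theta^{\zeta_\infty}\big]\qquad(t\to\infty), \tag{8}
$$
and every moment of $\eta_t$ is bounded in $t$.

The same closest-particle argument shows that $\eta_t$ can reach the empty configuration from every state, provided some reservoir joined to the bulk has $1+\sigma\theta_r>0$. Otherwise $\sigma=-1$ and all these reservoirs have $\theta_r=1$. In that case the argument applied to holes shows that the full configuration can always be reached.

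So there is exactly one closed communicating class, and all states outside it are transient. Start the process in this class. Bounded moments give tightness, which excludes the first alternative of the convergence theorem. Hence the law of $\eta_t$ converges to a stationary law $\pi$. It is unique on $\mathcal X$, because stationary laws vanish on transient states.

Bounded moments also give uniform integrability. By (8) and (7),
$$
\pi\big(D_0(\zeta,\cdot)\big)=\widehat{\mathbb E}_\zeta\big[\theta^{\zeta_\infty}\big]=\lim_{t\to\infty}\mathbb E_{\mu_\theta}D_0(\zeta,\eta_t).
$$
By (2), $\pi(D_a(\xi,\cdot))$ is therefore the limit of the left side of (ii). Letting $t\to\infty$ there finishes the proof. ∎

## 4. The correlation results

We now work in the geometry of [1], under the hypothesis of (iii). Let $h_x$ be the probability that a single dual particle started at $x\in W$ ends at $L$, and put $\bar\theta=\theta_R+(\theta_L-\theta_R)h$.

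**Stationary correlations and cumulants.** Apply (iii) with the choice (4), with $\beta'=h$, and with $\xi=\mathbf 1_I$ for a set $I\subseteq V$. This gives
$$
\pi\Big(\prod_{x\in I}\Big(\frac{\eta_x}{\alpha_x}-\bar\theta_x\Big)\Big)
=(\theta_L-\theta_R)^{|I|}\sum_{J\subseteq I}\ \widehat{\mathbb P}_{\mathbf 1_J}(\text{all absorbed at }L)\prod_{x\in I\setminus J}(-h_x).
$$
For $|I|=1$ the right side is zero, so $\bar\theta_x$ is the stationary mean of $\eta_x/\alpha_x$. The formula is thus [1, Theorem 5.1].

The joint cumulant is a linear combination, over partitions of $I$, of products of these moments. It therefore has the same factor $(\theta_L-\theta_R)^{|I|}$, which is [1, Corollary 5.2].

**Correlation inequalities.** Pairing the terms $(x,y)$ and $(y,x)$ gives
$$
A=\sum_{x\in V}\Big(\sum_{y\in W}\omega_{xy}\alpha_y(\theta_y-\theta_x)\Big)\partial_x
+\sigma\sum_{\{x,y\}\subseteq V}\omega_{xy}(\theta_x-\theta_y)^2\,\partial_x\partial_y.
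$$
The first-order coefficients vanish at $\bar\theta$, because $h$ is harmonic for one dual particle. Differentiating (7) in time yields
$$
\frac{d}{dt}\mathbb E_{\mu_{\bar\theta}}D_0(\xi,\eta_t)
=\sigma\sum_{\{x,y\}\subseteq V}\omega_{xy}(\bar\theta_x-\bar\theta_y)^2\;\widehat{\mathbb E}_\xi\big[\partial_x\partial_y\theta^{\xi_t}\big]\Big|_{\theta=\bar\theta}.
$$
Each term of the sum is nonnegative. So these expectations are nonincreasing for exclusion and nondecreasing for inclusion.

For strictness, assume that both reservoirs are joined to the bulk, that $\theta_L\ne\theta_R$, and that $\xi$ has at least two bulk particles. Assume also that $N\ge2$ and $\theta_L^{\xi_L}\theta_R^{\xi_R}>0$.

Then $0<h<1$ on $V$, so $\bar\theta>0$ on $V$. If $\bar\theta$ were constant on $V$, harmonicity at $1$ and $N$ would force $\theta_L=\theta_R$. So some bulk edge $\{x,y\}$ has $\bar\theta_x\ne\bar\theta_y$. By connectedness, at any time $t>0$ there is positive probability that no new particle has been absorbed and both $x$ and $y$ are occupied. The sum is therefore strictly positive.

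This gives the strict monotonicity of [1, Theorem 3.4]. Taking $\xi=\delta_x+\delta_y$ with $x\ne y$ and letting $t\to\infty$ gives its assertion on the sign of the stationary covariances. Our last two assumptions are not stated there, but they are necessary: if either fails, the derivative is zero.
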